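\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\End}{\mathrm{End}}

\title{A polynomial lower bound in Isbell's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isbell conjectured that for each odd $b$ there is an integer $m(b)$ such that every transitive permutation group of degree $2^ab$, with $a\geq m(b)$, has a fixed-point-free element of $2$-power order. The best lower bound on $m(b)$ in the literature, due to Spiga, has order $(\log b)^2$. We prove that $m(b)\geq b^{\varepsilon}$ for infinitely many $b$, where $\varepsilon>0$ is an absolute constant. In fact, for every prime $p$ and every positive integer $a$, we construct a transitive group of degree $p^ab$, with $p\nmid b$ and $b\leq (pa)^{O(1)}$, in which every element of $p$-power order fixes a point. In particular, there are symmetric maximal intersecting families on $n$ points for arbitrarily large $n$ whose odd part is polylogarithmic in $n$. The proof uses group extensions, division algebras, Hermitian forms and point-counting over finite fields.
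\end{abstract}

\section{Introduction}

For a prime $p$, a \emph{$p$-element} of a finite group is an element whose order is a power of $p$. Let $A_p$ be the set of degrees of finite transitive permutation groups in which every $p$-element fixes a point. For $b\in\mathbb{N}$ coprime to $p$, put
\[
m_p(b)=\min\{k\in\mathbb{N}:\ p^ab\notin A_p\text{ for all }a\geq k\},
\]
where $\min\emptyset=\infty$, and write $m(b)=m_2(b)$. \emph{Isbell's conjecture} \cite{isbell1,isbell2} asserts that $m(b)$ is finite for every odd $b$. Cameron, Frankl and Kantor \cite{cfk} conjectured the same of $m_p(b)$, for every prime $p$. This paper is about how quickly these functions grow.

Isbell's motivation came from voting. Call a family of subsets of $\{1,\ldots,n\}$ \emph{symmetric} if its automorphism group is transitive. The symmetric intersecting families of the largest possible size, $2^{n-1}$, correspond to the monotone rules by which $n$ voters can decide between two alternatives without ties, and without favouring any voter or either alternative. Isbell \cite{isbell2} showed that such a family exists precisely when $n\in A_2$. So his question is how nearly a power of $2$ the number of voters can be.

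Both conjectures are open; see the recent survey of Harper \cite[Conjecture 2.13]{harper}. It is known that $m(1)=1$ and $m(3)=2$ \cite{cfk}. A stronger conjecture of Cameron, about intransitive $p$-groups, was refuted by Crestani and Spiga \cite{cs} using a pro-$p$ group.

The known lower bounds come from a $p$-group that is covered by the images of one subgroup under a cyclic group of automorphisms. Cameron, Ellis and Raynaud \cite{cer} studied the case where the $p$-group is a vector space, and proved for example that $m_p(p^k-1)\geq k$. They also showed that this method can give no more than $1+\log_p b$. With non-Abelian groups, Spiga \cite{spiga} had obtained a bound quadratic in $\log b$ for infinitely many $b$; for example, $m(2^k-1)\geq(k-1)^2+1$ for odd primes $k$ (see the account in \cite{cer}).

We replace these powers of $\log b$ by a power of $b$. There is an absolute constant $\varepsilon>0$ such that, for each fixed prime $p$ (including Isbell's original case $p=2$),
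\[
m_p(b)\geq b^{\varepsilon}\qquad\text{for infinitely many }b.
\]
The precise statements are Theorem \ref{thm:main} and Corollary \ref{cor:isbell}. We do not settle the conjectures themselves.

Like the earlier constructions, ours has a large normal $p$-subgroup $P$. For a large power $q$ of $p$, the elements of $P$ are certain $2\times2$ or $3\times3$ matrices over $\F_q[t]/(t^N)$, whose entries are polynomials in a parameter $x$. They act on flags. We show that each element can be diagonalised at some $\F_q$-rational value of $x$, as long as $N\leq q^{1/16}$. The $p$-part of the degree then grows exponentially with $N$, while the number of values of $x$ is only polynomial in $q$. The price is that the values of $x$ must be permuted by a general linear group in characteristic $p$, which has $p$-elements of its own. We deal with these by enlarging the group so that only one of them needs to be considered, and so that its first few $t$-adic digits can be prescribed. Hensel's lemma then gives it a fixed point.

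Section 2 contains the group-theoretic constructions used for this enlargement. In Section 3 we state and prove our main result, assuming one proposition about eigenvalues, and we draw the consequences for Isbell's conjecture. That proposition is proved in Section 4. Section 5 lists some open questions.

\section{Simple constructions of transitive groups}

Throughout, $p$ is a prime and $q$ is a power of $p$. Groups act on the left. We begin with two known facts; the second is from \cite{cer}.

\begin{lemma}\label{lem:easy}
The set $A_p$ is closed under multiplication, and it contains $p^j(p^{j+1}-1)$ for every $j\geq0$.
\end{lemma}
\begin{proof}
For the first statement, let a direct product act on a Cartesian product. For the second, let $F=\F_{p^{j+1}}$, and let $F\rtimes F^{\times}$ act on the cosets of $\F_p\leq F$. Each $p$-element lies in $F$, and is conjugate under $F^\times$ to an element of $\F_p$.
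\end{proof}

We will build our groups in stages, keeping track of how a $p$-element looks at one of its fixed points. Let $K$ be a finite group and let $S\subseteq K$. We say that $(K,S)$ is \emph{attainable with index $n$} if there are a finite group $G$, a subgroup $H\leq G$ of index $n$, and a surjective homomorphism $\rho:H\to K$, such that every $p$-element of $G$ has a conjugate in $\rho^{-1}(S)$. In this case $n\in A_p$, since each $p$-element of the permutation group induced on $G/H$ lifts to a $p$-element of $G$.

\begin{lemma}\label{lem:moves}
Suppose that $(K,S)$ is attainable with index $n$.
\begin{enumerate}
\item[(i)] Let $K_1\leq K$, let $\pi:K_1\to K_2$ be a surjective homomorphism, and let $S_2\subseteq K_2$. If every $p$-element in $S$ has a $K$-conjugate in $\pi^{-1}(S_2)$, then $(K_2,S_2)$ is attainable with index $n|K:K_1|$.
\item[(ii)] If $\pi:K'\to K$ is a surjective homomorphism of finite groups, then $(K',\pi^{-1}(S))$ is attainable with index $n$.
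\end{enumerate}
\end{lemma}
\begin{proof}
Let $G,H,\rho$ be as in the definition. For (i), replace $H$ by $\rho^{-1}(K_1)$ and $\rho$ by $\pi\rho$. Every conjugation in $K$ lifts to one in $H$, as $\rho$ is surjective.

For (ii) we use the familiar Krasner--Kaloujnine construction. Choose a representative $t_\omega$ of each coset $\omega\in G/H$, with $t_H=1$, and put $\alpha(g,\omega)=\rho(t_{g\omega}^{-1}gt_\omega)$. Then $\alpha(gg',\omega)=\alpha(g,g'\omega)\alpha(g',\omega)$. The pairs $(g,\beta)$ with $g\in G$ and $\beta:G/H\to K'$ form a wreath product, under the rule
\[
(g,\beta)(g',\beta')=\big(gg',\ \omega\mapsto\beta(g'\omega)\beta'(\omega)\big).
\]
Those pairs with $\pi(\beta(\omega))=\alpha(g,\omega)$ for all $\omega$ form a subgroup $G'$, which maps onto $G$. The preimage $H'$ of $H$ has index $n$ in $G'$. The map $\rho'(h,\beta)=\beta(H)$ is a homomorphism from $H'$ onto $K'$, and $\pi\rho'(h,\beta)=\rho(h)$. Any $p$-element of $G'$ has a conjugate $(h,\beta)$ with $h\in\rho^{-1}(S)$, and then $\rho'(h,\beta)\in\pi^{-1}(S)$.
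\end{proof}

A linear map is \emph{regular unipotent} if it is unipotent and has just one Jordan block. Fix $r\in\mathbb{N}$, let $\gamma\in\GL_{r+1}(\F_p)$ be regular unipotent, and let $\Gamma=\langle\gamma\rangle$. For a finite group $K$, a subgroup $O\leq K$ and an element $g\in K$, we use the abbreviation
\[
[K,O,g]=\Big(K\times\Gamma,\ (O\times\{1\})\cup\{(g,\gamma)\}\Big).
\]

\begin{lemma}\label{lem:jordan}
If $c\in\GL_D(\F_q)$ is regular unipotent, then $[\GL_D(\F_q),1,c]$ is attainable with index at most $q^{2(D+r+1)^3}$.
\end{lemma}
\begin{proof}
Let $e=D+r+1$ and $G=\GL_{e^2}(\F_q)$. Let $H$ be the stabiliser of an $e$-dimensional subspace, and let $\rho:H\to\GL_e(\F_q)$ be restriction to that subspace. Then $|G:H|\leq q^{e^3}$. A $p$-element of $G$ is unipotent, and it has either at least $e$ Jordan blocks or a block of size at least $e$. So it has an invariant $e$-dimensional subspace on which it is either trivial or regular unipotent. Hence $(\GL_e(\F_q),\{1,u\})$ is attainable with index $|G:H|$, where $u$ is any regular unipotent element.

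We may take $u$ to be block upper triangular, with diagonal blocks $c$ and $\gamma$. Now apply Lemma \ref{lem:moves}(i) to the subgroup of block upper triangular matrices with diagonal part in $\GL_D(\F_q)\times\Gamma$. This subgroup has index at most $q^{e^2}$.
\end{proof}

When we pass to an extension by Lemma \ref{lem:moves}(ii), the exceptional element $g$ is replaced by a whole coset. The next lemma lets us select any one member of that coset. This is the purpose of the factor $\Gamma$.

\begin{lemma}\label{lem:select}
Let $O\leq K$ and $g\in K$. Let $Z\leq O$ be an elementary Abelian normal $p$-subgroup of $K$. Regard $Z$ as an $\F_pK$-module, and suppose that $(g-1)^rZ=0$. If $[K/Z,O/Z,gZ]$ is attainable with index $n$, then $[K,O,g]$ is attainable with index at most $p|Z|^{2r+1}n$.
\end{lemma}
\begin{proof}
Let $Y=Z\otimes_{\F_p}\F_p^{r+1}$, a module for $K\times\Gamma$. The line $(\gamma-1)^r\F_p^{r+1}$ is fixed pointwise by $\gamma$, so we may identify $Z$ with the submodule $(\gamma-1)^rY$, on which $\Gamma$ acts trivially. Put $y_0=(g,\gamma)$. The commuting operators $g$ and $\gamma$ act on $Y/(1-y_0)Y$, where they are inverse to one another. So $(\gamma-1)^r$ vanishes on this quotient. That is,
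\begin{equation}\label{eq:image}
Z\subseteq(1-y_0)Y.
\end{equation}

Let $W$ be the field of order $p|Y|$, and let $\mathcal{H}$ be the group of $\F_p$-linear maps $W\to Y$. Let $K\times\Gamma$ act on $\mathcal{H}$ through $Y$, and let $w\in W^\times$ act by $(wf)(w')=f(w'w)$. Form
\[
K'=\mathcal{H}\rtimes(K\times\Gamma\times W^\times),
\]
and let $S'$ be the preimage of $(O/Z\times\{1\})\cup\{(gZ,\gamma)\}$ under the natural map $K'\to K/Z\times\Gamma$. By Lemma \ref{lem:moves}(ii), $(K',S')$ is attainable with index $n$. The subgroup
\[
K_1=\{(f,y):\ f\in\mathcal{H},\ f(1)\in Z,\ y\in K\times\Gamma\}
\]
has index $(|W|-1)|Y:Z|\leq p|Z|^{2r+1}$ in $K'$. Since $K$ acts on $Z$ by conjugation, the formula
\[
\pi\big(f,(k,\delta)\big)=\big(f(1)k,\delta\big)
\]
defines a homomorphism from $K_1$ onto $K\times\Gamma$.

Consider a $p$-element in $S'$. Its component in $W^\times$ is trivial, so it has the form $(f,y)$ with $y\in K\times\Gamma$. As $|W|>|Y|$, the map $f$ has a non-zero kernel. After conjugating by an element of $W^\times$, we may therefore assume that $f(1)=0$. If $y\in O\times\{1\}$, then $\pi(f,y)\in O\times\{1\}$.

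Otherwise $y=(z^{-1}g,\gamma)$ for some $z\in Z$. Then $y$ acts on $Y$ in the same way as $y_0$, because $Z$ is Abelian. By (\ref{eq:image}), there is $f'\in\mathcal{H}$ with $(1-y)f'(1)=z$. Conjugation by $f'$ takes $(f,y)$ to $(f+(1-y)f',y)$, which lies in $K_1$ and has image $(g,\gamma)$ under $\pi$. The result follows from Lemma \ref{lem:moves}(i).
\end{proof}

\section{Our main result}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every prime $p$ and every positive integer $a$, there is a positive integer $b\leq(pa)^C$, coprime to $p$, such that $p^ab\in A_p$.
\end{theorem}

We first set up some notation. If $p$ is odd, let $d=2$ and $\mathcal{G}=\PGL_2$. If $p=2$, let $d=3$ and $\mathcal{G}=\PGL_3\rtimes\langle\iota\rangle$, where $\iota$ is the inverse-transpose automorphism $u\mapsto u^{-\top}$. In both cases $p\nmid d$, and $\mathcal{G}$ acts on $\SL_d$ by automorphisms. It also acts faithfully on the space $\g$ of $d\times d$ matrices of trace zero. Here $\PGL_d$ acts by conjugation, and $\iota$ acts by $X\mapsto -X^\top=X^\top$. Put
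\[
L=\GL(\g(\F_q))\cong\GL_{d^2-1}(\F_q),\qquad \Sigma=\mathcal{G}(\F_q)\leq L.
\]

The letter $x$ will denote a variable element of $\End(\g)$, so $x$ has $(d^2-1)^2\leq64$ coordinates. Polynomials in $x$ are formal, and identities involving $x$ and $s\in\mathcal{G}$ are required to hold over every extension field of $\F_q$. A \emph{covariant} is a polynomial map $\phi:\End(\g)\to\g$, with coefficients in $\F_q$, such that
\[
\phi(sx)=s\,\phi(x)\qquad\text{for all }s\in\mathcal{G}.
\]
The following will be proved in Section 4.

\begin{proposition}\label{prop:split}
There is an absolute constant $q_0$ such that the following holds for $q\geq q_0$. If $\phi$ is a non-zero covariant of degree at most $4q^{1/16}$, then there is $x\in L$ such that $\phi(x)$ has $d$ distinct eigenvalues, all in $\F_q$.
\end{proposition}

Assume that $q\geq q_0$, and fix an integer $N$ with $7\leq N\leq q^{1/16}$. Let $R=\F_q[t]/(t^N)$, and let $\Delta$ be the kernel of reduction $\SL_d(R)\to\SL_d(\F_q)$. Define $P$ to be the set of matrices
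\[
u(x)=1+\sum_{j=1}^{N-1}t^ju_j(x)\ \in\ \SL_d(R[x]),
\]
where the entries of $u_j$ lie in $\F_q[x]$, such that
\begin{equation}\label{eq:P}
\deg u_j\leq4j\ \text{ for all }j,\qquad u(sx)=s(u(x))\ \text{ for all }s\in\mathcal{G}.
\end{equation}
This set is finite, contains the identity and is closed under multiplication, so it is a group. The group $L$ acts on it by $(\ell\cdot u)(x)=u(x\ell)$.

Let $P_j$ consist of the $u\in P$ with $u\equiv1\pmod{t^j}$. This is a normal subgroup of $P\rtimes L$, and $P_j/P_{j+1}$ is central in $P/P_{j+1}$. If $u\in P_j$ and $j<N$, then $u_j$ has trace zero since $\det u=1$, and it is a covariant by (\ref{eq:P}). The map $u\mapsto u_j$ embeds $P_j/P_{j+1}$, $L$-equivariantly, in the additive group of covariants of degree at most $4j$.

\begin{lemma}\label{lem:onto}
Evaluation at the identity, $u\mapsto u(1)$, maps $P$ onto $\Delta$.
\end{lemma}
\begin{proof}
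It suffices to find, for each $1\leq j<N$ and $X_0\in\g(\F_q)$, an element $u\in P$ with $u(1)\equiv1+t^jX_0\pmod{t^{j+1}}$. Let $X=x(X_0)$, a covariant of degree one. If $p$ is odd, put $v=1+t^jX$. If $p=2$, write $E_{ik}$ for the matrix units, and put
\[
f(x)=\mathrm{tr}\big(x(E_{12})\,x(E_{23})\,x(E_{31})\big),\qquad f'(x)=f(\iota x),\qquad v=(1+t^jfX)(1+t^jf'X)^{-1}.
\]
The cubics $f$ and $f'$ are invariant under $\PGL_3$, and $f(1)=1$ while $f'(1)=0$. The two factors of $v$ commute, so $v(\iota x)=v(x)^{-\top}$.

In both cases $v$ satisfies (\ref{eq:P}), and $v(1)=1+t^jX_0$. Since $\det v\equiv1\pmod t$, the order of $\det v$ is a power of $p$. As $p\nmid d$, there is $l\in\mathbb{N}$ with $(\det v)^{1+dl}=1$. Then $u=(\det v)^lv$ lies in $P$. It has the required value, because $\det v(1)\equiv1\pmod{t^{j+1}}$.
\end{proof}

A \emph{flag} in $R^d$ is a chain of free direct summands of ranks $1,\ldots,d-1$. Let $\mathcal{F}$ be the set of flags. The group $\Delta\rtimes\Sigma$ acts on $\mathcal{F}$, with $\iota$ taking orthogonal complements for the standard bilinear form. This action is transitive, since that of $\SL_d(R)$ is. Writing $\nu=\binom d2$, we have
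\begin{equation}\label{eq:flags}
|\mathcal{F}|=q^{\nu(N-1)}n_0,
\end{equation}
where $n_0\leq q^9$ is the number of flags in $\F_q^d$.

For $s\in\Sigma$ and $u\in P$ we have $(s\cdot u)(1)=u(s)=s(u(1))$. Thus $us\mapsto u(1)s$ is a homomorphism $P\rtimes\Sigma\to\Delta\rtimes\Sigma$. By Lemma \ref{lem:onto}, it gives a transitive action of $P\rtimes\Sigma$ on $\mathcal{F}$. The next two lemmas provide fixed points in this action.

\begin{lemma}\label{lem:cover}
Every element of $P$ has an $L$-conjugate that fixes a flag.
\end{lemma}
\begin{proof}
This is clear for the identity, so let $u\in P_j\setminus P_{j+1}$ with $j<N$. Apply Proposition \ref{prop:split} to $u_j$, obtaining $\ell\in L$. Then $(\ell\cdot u)(1)=u(\ell)=1+t^jX$, for a matrix $X$ over $R$ whose reduction modulo $t$ has $d$ distinct eigenvalues in $\F_q$. By Hensel's lemma, $X$ is diagonalisable over $R$. Hence $1+t^jX$ fixes a flag.
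\end{proof}

To use Lemma \ref{lem:jordan}, we need $\Sigma$ to contain a regular unipotent element of $L$. This is why $\iota$ is included when $p=2$. Subgroups containing regular unipotent elements have been studied in depth by Saxl and Seitz \cite{ss} and by Malle and Testerman \cite{mt}, and we claim no novelty for the existence of such an element here.

\begin{lemma}\label{lem:stable}
There are $c\in\Sigma$ and $u\in P$ such that $c$ is regular unipotent on $\g$, and every element of $P_7uc$ fixes a flag.
\end{lemma}
\begin{proof}
Let $\mathcal{O}=\F_q[[t]]$. We lift matrices from $R$ to $\mathcal{O}$, and look for a fixed flag over $\F_q((t))$. Intersecting such a flag with $\mathcal{O}^d$ and reducing modulo $t^N$ gives a fixed member of $\mathcal{F}$. We use Hensel's lemma in the following form. If $\psi\in\mathcal{O}[T]$, if $t^7$ divides $\psi(1+t)$, and if $t^4$ does not divide $\psi'(1+t)$, then $\psi$ has a root in $\mathcal{O}$ congruent to $1+t$ modulo $t^4$.

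Suppose that $p$ is odd. Let $c$ be the image of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. On $\g$ we have $(c-1)^2E_{21}=-2E_{12}\neq0$, so $c$ is regular unipotent. By Lemma \ref{lem:onto}, we can choose $u\in P$ with $u(1)=\mathrm{diag}(1+t,(1+t)^{-1})$. An element of $P_7uc$ acts as a matrix whose characteristic polynomial is congruent to $(T-(1+t))(T-(1+t)^{-1})$ modulo $t^7$. By Hensel's lemma this matrix has an eigenvalue in $\mathcal{O}$, so it fixes a line.

Suppose now that $p=2$. Let
\[
M_t=\begin{pmatrix}0&0&1+t\\0&1&1\\1&0&0\end{pmatrix},
\]
let $M_0$ be its value at $t=0$, and let $c=M_0\iota$. Then
\begin{equation}\label{eq:det}
\det(M_t-TM_t^\top)=(1+t-T)(1-T)(1-(1+t)T).
\end{equation}
Put $U=M_0M_0^{-\top}$ and $V=U-1$. By (\ref{eq:det}), $V$ is nilpotent. It has rank two, as $M_0-M_0^\top$ does. We have $c(X)=M_0X^\top M_0^{-1}$ and $c^2(X)=UXU^{-1}$. So $c$ is unipotent, and its fixed space in $\g$ lies in the centraliser of $U$ in $\g$, which is spanned by $V$ and $V^2$. Moreover, $c(V)=U^{-1}-1=V+V^2\neq V$. The fixed space is therefore one-dimensional, so $c$ is regular unipotent.

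Choose $u\in P$ with $u(1)=(1+t)^{-1/3}\mathrm{diag}(1+t,1,1)$. Scalars act trivially on flags, so an element of $P_7uc$ acts as $M\iota$, for some $M\in\GL_3(\mathcal{O})$ with $M\equiv M_t\pmod{t^7}$. The derivative of (\ref{eq:det}) at $T=1+t$ is $t^3$. Hence $\det(M-TM^\top)$ has a root $\lambda\in\mathcal{O}$ with $\lambda\neq0,1$. Take $w\neq0$ with $Mw=\lambda M^\top w$, and put $v=Mw$. Then $w^\top v=\lambda w^\top M^\top w=\lambda w^\top v$, so $w^\top v=0$. Thus $\langle v\rangle\subset w^\perp$ is a flag. The element $M\iota$ sends it to $\langle Mw\rangle\subset M(v^\perp)$. This is the same flag, since $w^\top M=\lambda^{-1}v^\top$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that there is an absolute constant $B\in\mathbb{N}$ such that, whenever $q\geq q_0$ and $7\leq N\leq q^{1/16}$,
\begin{equation}\label{eq:degree}
q^{\nu(N-1)}n_1\in A_p\qquad\text{for some positive integer }n_1\leq q^B.
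\end{equation}
All implied constants below are absolute. Let $r=8\binom{88}{24}$, which is an upper bound for the dimension over $\F_q$ of the space of covariants of degree at most $24$. Use this $r$ in Section 2. Let $c,u$ be given by Lemma \ref{lem:stable}, and put $g=uc$ and $K=P\rtimes L$.

We claim that $[K/P_j,\,P/P_j,\,gP_j]$ is attainable with index at most $q^{O(1)}$, for $1\leq j\leq7$. For $j=1$, this is Lemma \ref{lem:jordan}. For $j\leq6$, let $Z=P_j/P_{j+1}$. As $P$ centralises $Z$, the element $g$ acts on $Z$ as $c$ does. Now $Z$ embeds in an $\F_q$-space of dimension at most $r$ on which the $p$-element $c$ acts linearly. So $|Z|\leq q^r$ and $(g-1)^rZ=0$. Lemma \ref{lem:select} therefore takes us from $j$ to $j+1$, multiplying the index by at most $q^{1+r(2r+1)}$. This proves the claim.

Apply Lemma \ref{lem:moves}(ii) to the map $K\times\Gamma\to K/P_7\times\Gamma$, and then Lemma \ref{lem:moves}(i) to the projection $K\times\Gamma\to K$. We find that
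\[
(K,\ P\cup P_7g)
\]
is attainable with some index $n\leq q^{O(1)}$. Let $K_1$ be the stabiliser of a flag in $P\rtimes\Sigma$. By Lemmas \ref{lem:cover} and \ref{lem:stable}, and transitivity on $\mathcal{F}$, every element of $P\cup P_7g$ has a $K$-conjugate in $K_1$. By Lemma \ref{lem:moves}(i), with $K_2$ trivial,
\[
n\,|K:K_1|=n\,|L:\Sigma|\,|\mathcal{F}|\in A_p.
\]
Since $|L|\leq q^{64}$, this and (\ref{eq:flags}) give (\ref{eq:degree}).

It remains to obtain exactly the exponent $a$. Let $q=p^k$ be the least power of $p$ that is at least $\max\{q_0,(a+1)^{16}\}$. Then $q\leq(pa)^{O(1)}$. We claim that $p^{a'}b'\in A_p$ for some $a',b'$ with
\[
p\nmid b',\qquad b'\leq q^B,\qquad 0\leq a-a'\leq(B+18)k.
\]
If $a<(B+18)k$, take $a'=0$ and $b'=1$. Otherwise, let $N$ be the largest integer with $(\nu(N-1)+B)k\leq a$. As $1\leq\nu\leq3$, we have $7\leq N\leq a+1\leq q^{1/16}$. Write the integer in (\ref{eq:degree}) as $p^{a'}b'$ with $p\nmid b'$. Then $b'\leq q^B$ and $\nu(N-1)k\leq a'\leq a<(\nu N+B)k$, as required.

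Finally, let $j=a-a'$ and $b=b'(p^{j+1}-1)$. By Lemma \ref{lem:easy}, $p^ab\in A_p$. Also $p\nmid b$ and $b\leq q^{2B+19}\leq(pa)^{O(1)}$.
\end{proof}

\subsubsection*{Consequences for Isbell's conjecture and its generalisation}

\begin{corollary}\label{cor:isbell}
Let $\varepsilon=1/(2C)$. For every prime $p$ and every real $y\geq p^{2C}$, there is an integer $b$ coprime to $p$, with $y/3<b\leq y$, such that
\[
m_p(b)>b^{\varepsilon}.
\]
In particular, $m(b)>b^\varepsilon$ for infinitely many odd $b$.
\end{corollary}
\begin{proof}
Let $a=\lfloor y^\varepsilon\rfloor\geq p$. Theorem \ref{thm:main} gives $b\leq a^{2C}\leq y$, coprime to $p$, with $p^ab\in A_p$. Every integer coprime to $p$ lies in $A_p$, as the regular action of a cyclic group shows. So, multiplying $b$ by a power of $2$ (or of $3$, if $p=2$), we may assume that $y/3<b\leq y$. Then $m_p(b)\geq a+1>y^\varepsilon\geq b^\varepsilon$.
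\end{proof}

By Isbell's characterisation of $A_2$, the case $p=2$ of Theorem \ref{thm:main} can also be read as follows.

\begin{corollary}
For every positive integer $a$, there is an odd $b\leq(2a)^C$ such that, with $n=2^ab$, there is a symmetric intersecting family of $2^{n-1}$ subsets of $\{1,\ldots,n\}$.
\end{corollary}

The odd part of this $n$ is at most $(2\log_2n)^C$. For comparison, it is $\exp(\Theta(\sqrt{\log n}))$ in the best of Spiga's examples, and at least $\sqrt n$ in the examples that come from cyclically covering subspaces.

\section{Eigenvalues of covariants}

In this section we prove Proposition \ref{prop:split}. Fix a non-zero covariant $\phi$, and let
\[
\chi(x,T)=\det(T-\phi(x))\in\F_q[x][T].
\]
Conjugation and transposition preserve characteristic polynomials, so $\chi(sx,T)=\chi(x,T)$ for all $s\in\mathcal{G}$. Our aim is to show that splitting $\chi$ does not enlarge the field of constants. The proposition then follows by counting points.

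We will twice specialise $x$ in the following way. Let $F\supseteq\F_q$ be an infinite field, let $F'/F$ be a cyclic extension with Galois group $\langle\sigma\rangle$, and let $s\in\mathcal{G}(F')$. Suppose that the $F$-space
\[
\mathfrak{h}=\{X\in\g(F'):\ \sigma(X)=sX\}
\]
spans $\g(F')$ over $F'$. Let $\Omega$ be the set of $x\in\End(\g(F'))$ that map $\g(\F_q)$ into $\mathfrak{h}$. Then $\Omega$ is an $F$-space spanning $\End(\g(F'))$ over $F'$. Since $F$ is infinite, no non-zero polynomial vanishes on $\Omega$. For $x\in\Omega$ we have
\begin{equation}\label{eq:twist}
\sigma(x)=sx\qquad\text{and}\qquad\phi(x)\in\mathfrak{h},
\end{equation}
the latter because $\sigma(\phi(x))=\phi(\sigma(x))=\phi(sx)=s\,\phi(x)$.

We also use the fact that, over an algebraically closed field, $\PGL_d$ has no proper subgroup of finite index. Thus if it permutes a finite set of polynomials, it fixes each of them.

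The first lemma is a version of Amitsur's argument that generic matrices generate a domain; see \cite{amitsur}.

\begin{lemma}\label{lem:irred}
The polynomial $\chi$ is irreducible and separable over $\overline{\F}_q(x)$.
\end{lemma}
\begin{proof}
Separability follows from irreducibility, as $p\nmid d$. Suppose that $\chi$ is reducible. It is monic of degree at most three, so it has a root $\lambda\in\overline{\F}_q[x]$. The group $\PGL_d$ permutes the polynomial roots of $\chi$, so it fixes $\lambda$.

Let $y,z$ be indeterminates, and let $\omega\in\overline{\F}_q$ be a primitive $d$th root of unity. Take $F=\overline{\F}_q(y^d,z)$ and $F'=\overline{\F}_q(y,z)$, with $\sigma(y)=\omega y$. Let $Y=y\,\mathrm{diag}(1,\omega,\ldots,\omega^{d-1})$. Define the matrix $Z$ on the standard basis by $Ze_{i+1}=e_i$ for $1\leq i<d$, and $Ze_1=ze_d$. Then
\[
Y^d=y^d,\qquad Z^d=z,\qquad ZYZ^{-1}=\omega Y=\sigma(Y).
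\]
The matrices $Y^iZ^j$ with $0\leq i,j<d$ form a basis of the $d\times d$ matrices over $F'$, and all but the identity have trace zero. Their $F$-span is the algebra $\mathcal{D}=\{X:\sigma(X)=ZXZ^{-1}\}$.

The algebra $\mathcal{D}$ has no zero divisors. Indeed, after clearing denominators, its elements are combinations of the monomials $Y^iZ^j$ ($i,j\geq0$) with coefficients in $\overline{\F}_q$. These monomials are linearly independent over $\overline{\F}_q$, and leading terms multiply. So $\mathcal{D}$ is a division algebra.

Let $s$ be conjugation by $Z$, so that $\mathfrak{h}=\mathcal{D}\cap\g(F')$. For $x\in\Omega$, (\ref{eq:twist}) gives $\phi(x)\in\mathcal{D}$ and $\sigma(\lambda(x))=\lambda(sx)=\lambda(x)$. Hence $\phi(x)-\lambda(x)$ is a singular matrix in $\mathcal{D}$, and is therefore zero. Taking traces gives $\lambda(x)=0$. So $\phi$ vanishes on $\Omega$, a contradiction.
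\end{proof}

For $p=2$ we must also rule out a constant quadratic subfield of the splitting field, and here we make essential use of $\iota$. The argument is a concrete instance of the link between unitary involutions of degree three and their cubic subalgebras, studied by Haile, Knus, Rost and Tignol \cite{hkrt}. We use Springer's theorem: an anisotropic quadratic form over any field remains anisotropic over every finite extension of odd degree. See \cite[Corollary 18.5]{ekm}, where characteristic two is included.

\begin{lemma}\label{lem:regular}
Let $E$ be the splitting field of $\chi$ over $\F_q(x)$. Then $\F_q$ is algebraically closed in $E$.
\end{lemma}
\begin{proof}
We have $[E:\F_q(x)]=[E\overline{\F}_q:\overline{\F}_q(x)]\cdot[E\cap\overline{\F}_q:\F_q]$. The left side is at most $d!$, and the first factor on the right is at least $d$, by Lemma \ref{lem:irred}. So if the lemma fails, then $d=3$ and $p=2$, the Galois group is $S_3$, and the quadratic subfield of $E$ is $\F_{q^2}(x)$. Suppose that this is so.

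Let $\lambda_1,\lambda_2,\lambda_3$ be the roots of $\chi$, and put
\begin{equation}\label{eq:theta}
\theta=\lambda_1^2\lambda_2+\lambda_2^2\lambda_3+\lambda_3^2\lambda_1,\qquad
\theta'=\lambda_1\lambda_2^2+\lambda_2\lambda_3^2+\lambda_3\lambda_1^2.
\end{equation}
These are fixed by even permutations of the roots and exchanged by odd ones, and $\theta-\theta'=\prod_{i<j}(\lambda_i-\lambda_j)\neq0$. They are the roots of a monic quadratic whose coefficients are polynomials in those of $\chi$. Hence they lie in $\F_{q^2}[x]$, and they are exchanged by raising their coefficients to the power $q$. The group $\mathcal{G}$ permutes $\{\theta,\theta'\}$, and $\PGL_3$ fixes both. Let
\[
Q=q\ \text{ if }\theta(\iota x)=\theta(x),\qquad Q=q^2\ \text{ if }\theta(\iota x)=\theta'(x).
\]

Take $F=\F_Q(y,z)$ and $F'=\F_{Q^2}(y,z)$, with $\sigma$ the non-trivial automorphism of $F'/F$. Let $J=\mathrm{diag}(1,y,z)$, and consider the Hermitian form $h(v,w)=\sigma(v)^\top Jw$ on $(F')^3$. Then
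\[
h(v,v)=v_1\sigma(v_1)+y\,v_2\sigma(v_2)+z\,v_3\sigma(v_3)
\]
is a six-dimensional quadratic form over $F$. It is anisotropic. To see this, take the $v_i$ to be polynomials. The leading monomials of the non-zero summands then have different exponent vectors modulo $2$, so they cannot cancel.

Let $s=J^{-1}\iota$, so that $sX=J^{-1}X^\top J$. Then $\mathfrak{h}$ consists of the matrices of trace zero that are self-adjoint for $h$. Taking adjoints is a semilinear involution of $\g(F')$, so $\mathfrak{h}$ spans $\g(F')$. Choose $x\in\Omega$ with $\theta(x)\neq\theta'(x)$. By (\ref{eq:twist}),
\[
\sigma(\theta(x))=
\begin{cases}
\theta'(sx)=\theta'(x)&\text{if }Q=q,\\
\theta(sx)=\theta'(x)&\text{if }Q=q^2.
\end{cases}
\]
In either case, $\theta(x)$ generates $F'$ over $F$.

The matrix $X=\phi(x)$ is self-adjoint, so its characteristic polynomial has coefficients in $F$. Its eigenvalues $\mu_1,\mu_2,\mu_3$ give the values $\theta(x),\theta'(x)$, in some order, when substituted in (\ref{eq:theta}). So they are distinct, and the field $E'=F(\mu_1,\mu_2,\mu_3)$ contains $F'$. Extend $\sigma$ to an automorphism $\tau$ of $E'$. Since $\tau$ exchanges $\theta(x)$ and $\theta'(x)$, it acts on the eigenvalues as a transposition, say of $\mu_1$ and $\mu_2$. Its fixed field $E_0$ has degree one or three over $F$, and $E'=E_0\otimes_FF'$.

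Extend $h$ to $(E')^3$ using $\tau$, and let $v\in(E')^3$ be an eigenvector of $X$ for $\mu_1$. Then
\[
\mu_1h(v,v)=h(v,Xv)=h(Xv,v)=\mu_2h(v,v),
\]
so $h(v,v)=0$. Our quadratic form is therefore isotropic over $E_0$, contrary to Springer's theorem.
\end{proof}

The last ingredient is the following explicit form of the Lang--Weil estimate, due to Cafure and Matera \cite[Theorem 7.1]{cm}.

\begin{theorem}\label{thm:cm}
Let $\mathcal{V}$ be an absolutely irreducible affine variety over $\F_q$, of dimension $n>0$ and degree $\delta$. If $q>2(n+1)\delta^2$, then
\[
\big||\mathcal{V}(\F_q)|-q^n\big|\leq(\delta-1)(\delta-2)q^{n-1/2}+5\delta^{13/3}q^{n-1}.
\]
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Let $n=(d^2-1)^2$ and $l=\lfloor4q^{1/16}\rfloor$, so that $\deg\phi\leq l$. Equating coefficients in
\[
\prod_{i=1}^d(T-\lambda_i)=\chi(x,T)
\]
gives $d$ equations in $(x,\lambda_1,\ldots,\lambda_d)$, of degrees at most $l,2l,\ldots,dl$. They define an algebraic set with at most $d!$ points over each $x$. Let $\mathcal{V}$ be an $\F_q$-irreducible component of this set whose generic point consists of the indeterminates $x$ together with an ordering of the roots of $\chi$.

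The variety $\mathcal{V}$ has dimension $n$ and function field $E$. By Lemma \ref{lem:regular}, and since $\F_q$ is perfect, it is absolutely irreducible. By B\'ezout's inequality, its degree is at most $6l^3=O(q^{3/16})$. Theorem \ref{thm:cm} now gives, for large $q$,
\[
|\mathcal{V}(\F_q)|=q^n\big(1+O(q^{-1/8})\big).
\]

The product of $\det x$ and the discriminant of $\chi$ is a polynomial in $x$ of degree at most $8+6l$. It is non-zero by Lemma \ref{lem:irred}. So it has at most $(8+6l)q^{n-1}$ zeros in $\F_q^n$, and at most $6(8+6l)q^{n-1}$ points of $\mathcal{V}(\F_q)$ lie over them. All the implied constants are absolute. Hence, once $q$ exceeds an absolute constant, there is a point of $\mathcal{V}(\F_q)$ with $x$ invertible and the $\lambda_i$ distinct.
\end{proof}

\section{Conclusion}

For every prime $p$, we have shown that $m_p(b)$ exceeds a fixed power of $b$ for infinitely many $b$. A proof of Isbell's conjecture can therefore give nothing better than a polynomial bound on $m(b)$. The exponent produced by our argument is extremely small, and we have not tried to optimise it.

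Our construction does not refute the conjecture. It needs the degrees of the covariants, and so the length $N$, to be small compared with $q$, and $b$ grows with $q$. It would be interesting to know whether $m(b)\leq b^{O(1)}$ for all odd $b$, in which case Corollary \ref{cor:isbell} would be sharp for $p=2$ up to the value of the exponent. Our groups are also insoluble, unlike those in \cite{cer}. We do not know whether soluble groups can give a polynomial lower bound for $m(b)$.

\end{document}
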